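\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\RP}{\R\mathrm{P}}
\newcommand{\SLC}{\mathrm{SL}(2,\C)}
\newcommand{\PSLC}{\mathrm{PSL}(2,\C)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\title{A trace identity separates the canonical components of a freely $2$-periodic knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Boyle and Rouse that a hyperbolic, freely $2$-periodic knot has two canonical components in its $\SLC$ character variety. The proof exhibits a linear equation in three traces that holds on one component and fails on the other.
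\end{abstract}
\maketitle

\section{Introduction}
The characters of the $\SLC$ representations of the group of a knot $K \subseteq S^3$ form an affine algebraic set $X(K)$, the character variety \cite{CS}. When $K$ is hyperbolic, the holonomy of the oriented complement is a representation to $\PSLC$ with two lifts to $\SLC$. An irreducible component of $X(K)$ through the character of either lift is called \emph{canonical}.

For $2$-bridge knots the two lifts lie on the same component \cite{LZ}, and Porti asked whether all lifts do so for every oriented, one-cusped hyperbolic manifold \cite[Question 3.14]{PortiSurvey}. Boyle and Rouse showed that this fails for \emph{freely $2$-periodic} knots, which are the knots that can be positioned so as to be invariant under the antipodal map of $S^3$. We give a new proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{BR}}] \label{thm:main}
Let $K \subseteq S^3$ be hyperbolic and freely $2$-periodic. Then $X(K)$ has exactly two canonical components, one through each lift of the holonomy.
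\end{thm}

Write $\overline{K} \subseteq \RP^3$ for the quotient knot. Characters that extend to the group of $\overline{K}$ satisfy the identity
\begin{equation} \label{eq:main}
\chi(a^2) - \chi(agag^{-1}) = \chi(aga^{-1}g^{-1}) - 2
\end{equation}
for $a$ in the group of $\overline{K}$ and $g$ in the group of $K$. The three words in \eqref{eq:main} lie in the group of $K$, so this is an equation on $X(K)$, and it holds along one canonical component. For suitable $a$ and $g$, passing to the other lift of the holonomy negates the left side and fixes the right side, which is not zero. The other lift therefore lies on a different component.

\begin{rem}
The proof in \cite{BR} shows that one lift is missing from the image of the canonical curve of $\overline{K}$ under restriction. It uses the integral homology of the quotient, the matrix of the covering on peripheral homology, Calegari's theorem on the trace of a longitude \cite{Cal}, the closedness of the image \cite[Proposition 3.1]{BLZ}, and a lemma that discreteness and faithfulness pass to torsion-free finite extensions. Our proof uses none of these, because it needs only one closed condition satisfied by the image. The results that we quote are standard ones on which \cite{BR} also relies.
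\end{rem}

\begin{rem}
The idea of comparing canonical curves by restriction to a cover is taken from \cite{BLZ} and \cite{BR}. Relatedly, a symmetry fixes a canonical component pointwise \cite{HLM}, and for a symmetry of odd prime order every invariant irreducible character extends to the quotient \cite[\S 4]{PP}. Boyle and Rouse mention, without details, that their theorem can also be approached through \cite[Proposition 7.1]{BLZ}; we know that proposition only through their remark. The trace relation behind \eqref{eq:main} is classical, and Lemma \ref{lem:odd} is an instance of the familiar fact that homologically nontrivial curves in $\RP^3$ have non-integral linking number. Our contribution is the use of \eqref{eq:main} to separate the components.
\end{rem}

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}
\begin{notn}
From now on $K = -K$ is a smooth hyperbolic knot in the unit sphere $S^3 \subseteq \R^4$. Put $\Gamma = \pi_1(S^3 \setminus K)$ and $\overline{\Gamma} = \pi_1(\RP^3 \setminus \overline{K})$, so that $\Gamma$ has index $2$ in $\overline{\Gamma}$. Let $r \colon X(\overline{K}) \to X(K)$ be the regular map that restricts characters of $\overline{\Gamma}$ to $\Gamma$. Define $\epsilon \colon \Gamma \to \{\pm 1\}$ by $\epsilon(\gamma) = (-1)^{\lk(\gamma,K)}$. This is the only nontrivial homomorphism $\Gamma \to \{\pm 1\}$, so it is invariant under conjugation by $\overline{\Gamma}$.
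\end{notn}

We use the following standard theorem; see \cite[Proposition 3.1.1]{CS} for the lifting, \cite[Corollaire 3.28]{Porti} for the uniqueness, and \cite[Proposition 1.1.1]{CGLS} for the dimension.

\begin{thm}[Thurston] \label{thm:thurston}
The holonomy of an oriented, finite-volume hyperbolic $3$-manifold with one cusp lifts to $\SLC$. The character of each lift lies on exactly one irreducible component of the character variety, and that component is a curve.
\end{thm}

This applies to $\RP^3 \setminus \overline{K}$ as well as to $S^3 \setminus K$. Indeed, the exterior of $\overline{K}$ is orientable with torus boundary, and like its double cover it is irreducible, atoroidal and not Seifert fibered, so it is hyperbolic \cite{Thurston}. Give it the orientation induced from $S^3$, and fix a lift $\overline{\rho} \colon \overline{\Gamma} \to \SLC$ of its holonomy. By Mostow--Prasad rigidity, $\rho = \overline{\rho}|_\Gamma$ lifts the holonomy of $S^3 \setminus K$. The other lift is $\epsilon\rho$. Let $X_0 \subseteq X(K)$ be the component through $\chi_\rho$.

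\begin{lem} \label{lem:odd}
There is an element $a \in \overline{\Gamma} \setminus \Gamma$ with $\epsilon(a^2) = -1$.
\end{lem}
\begin{proof}
Choose a great $2$-sphere $S$ transverse to $K$, and a great circle $C \subseteq S$ that misses $K$. Place the base point on $C$. Half of $C$ projects to a loop $a \in \overline{\Gamma} \setminus \Gamma$, and $a^2$ lifts to $C$.

The antipodal map exchanges the two hemispheres of $S$ bounded by $C$, so each meets $K$ in $n = \frac12|K \cap S|$ points, and $\lk(C,K) \equiv n \pmod 2$. For $y \in K \setminus S$, it also exchanges the two arcs of $K$ from $y$ to $-y$, so each arc crosses $S$ exactly $n$ times. Since $y$ and $-y$ are on opposite sides of $S$, the number $n$ is odd.
\end{proof}

\begin{prop} \label{prop:identity}
For all $a \in \overline{\Gamma}$ and $g \in \Gamma$, equation \eqref{eq:main} holds at every $\chi \in X_0$.
\end{prop}
\begin{proof}
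The words in \eqref{eq:main} lie in $\Gamma$, so the equation defines a Zariski closed subset $Z \subseteq X(K)$. Let $\psi \in X(\overline{K})$ and put $b = gag^{-1}$. The relation $\tr AB + \tr AB^{-1} = \tr A \tr B$ in $\SLC$ gives
\[
\psi(ab) + \psi(ab^{-1}) = \psi(a)\psi(b) = \psi(a)^2 = \psi(a^2) + 2,
\]
which says that $r(\psi) \in Z$.

Let $Y \subseteq X(\overline{K})$ be the irreducible curve through $\chi_{\overline{\rho}}$. The map $r$ is not constant on $Y$. If it were, then for each $\gamma \in \overline{\Gamma}$ the equality $\psi(\gamma)^2 = \psi(\gamma^2) + 2$ would leave at most two values for $\psi(\gamma)$ as $\psi$ ranges over $Y$, hence only one by irreducibility, and $Y$ would be a point. So the Zariski closure of $r(Y)$ is an irreducible curve through $\chi_\rho$. By Theorem \ref{thm:thurston} it is $X_0$, and therefore $X_0 \subseteq Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
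By Theorem \ref{thm:thurston} each lift lies on a single component, so we need only show that $\chi_{\epsilon\rho} \notin X_0$.

Take $a$ as in Lemma \ref{lem:odd}. Since $\overline{\rho}(a) \neq \pm I$, it fixes at most two points of the sphere at infinity. The group $\rho(\Gamma)$ has infinitely many parabolic fixed points, so there is a $g \in \Gamma$ such that $\rho(g)$ is parabolic and $\overline{\rho}(a)$ moves its fixed point. After conjugating,
\[
\rho(g) = \pm\begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \qquad
\overline{\rho}(a) = \begin{pmatrix} * & * \\ z & * \end{pmatrix}, \qquad z \neq 0.
\]
Multiplying out gives $\chi_\rho(aga^{-1}g^{-1}) = 2 + z^2$. By Proposition \ref{prop:identity}, both sides of \eqref{eq:main} equal $z^2$ at $\chi_\rho$.

Now $\epsilon(aga^{-1}) = \epsilon(g)$ and $agag^{-1} = (aga^{-1})\,a^2\,g^{-1}$, so
\[
\epsilon(agag^{-1}) = \epsilon(a^2) = -1, \qquad \epsilon(aga^{-1}g^{-1}) = 1.
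\]
At $\chi_{\epsilon\rho} = \epsilon\chi_\rho$, the left side of \eqref{eq:main} is therefore $-z^2$, while the right side is still $z^2$. Thus \eqref{eq:main} fails at $\chi_{\epsilon\rho}$, and $\chi_{\epsilon\rho} \notin X_0$ by Proposition \ref{prop:identity}.
\end{proof}

\section{The meridian trace for freely 2-periodic knots}
We did not need to know which of the two lifts is $\rho$. Boyle and Rouse determine this, and use it to factor the hyperbolic torsion polynomial. For completeness we deduce their answer from Lemma \ref{lem:odd}. As in \cite{BR}, the extra input is Calegari's theorem that a longitude $\ell$ of a hyperbolic knot has trace $-2$ under every lift of the holonomy \cite[Corollary 2.4]{Cal}.

\begin{prop}[\cite{BR}]
If $m$ is a meridian of $K$, then $\tr \rho(m) = -2$.
\end{prop}
\begin{proof}
Let $\overline{P} \subseteq \overline{\Gamma}$ be a peripheral subgroup, with $\overline{P} \cap \Gamma = \langle m, \ell \rangle$. The surjection $\overline{P} \to \pi_1(\overline{K}) \cong \Z$ sends $m$ to $0$ and, with a suitable orientation, $\ell$ to $2$. Choose $u \in \overline{P}$ mapping to $1$. Then $u \notin \Gamma$ and $u^2 = m^k\ell$ for some $k$. Writing $u = ha$ with $h \in \Gamma$ and $a$ as in Lemma \ref{lem:odd}, we have $u^2 = h(aha^{-1})a^2$. So $\epsilon(u^2) = -1$, and $k$ is odd.

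The function $s = \frac12\tr\overline{\rho}$ is a homomorphism $\overline{P} \to \{\pm 1\}$, since $\overline{P}$ acts by parabolics with a common fixed point. Hence $1 = s(u^2) = s(m)^k s(\ell) = -s(m)$.
\end{proof}

\end{document}
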